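\documentclass[11pt]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\CC{\mathbf C}
\newcommand\FF{\mathbf F}
\newcommand\OO{\mathcal O}
\newcommand\pp{\mathfrak p}
\usepackage{hyperref}
\title[Eigenvalues on a short arc]{Eigenvalues on a Short Arc in Finite Primitive Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We show that a non-scalar element of a finite primitive complex linear group whose eigenvalues lie on an arc shorter than $4\pi/5$ has exactly two eigenvalues.
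  It follows that the angle $\pi/3$ in a theorem of Blichfeldt can be replaced by any angle less than $2\pi/5$.
  Both constants are best possible.
\end{abstract}

\maketitle
\section{Introduction}
Let $V$ be a finite-dimensional complex vector space.
A finite subgroup $G$ of $\GL(V)$ is called \emph{primitive} if there is no decomposition $V=V_1\oplus\dotsb\oplus V_r$ into $r>1$ non-zero subspaces that are permuted by $G$.
For $g\in\GL(V)$ of finite order, let $\Spec g$ be its set of eigenvalues, and let $o(g)$ be its order modulo scalars.
The \emph{width} $w(g)$ is the length of the shortest closed arc of the unit circle that contains $\Spec g$.
\begin{main}
  Let $g$ be a non-scalar element of a finite primitive subgroup of $\GL(V)$.
  If $w(g)<4\pi/5$, then $g$ has exactly two distinct eigenvalues, and one of the following holds:
  \begin{enumerate}
  \item $o(g)=3$ and $w(g)=2\pi/3$,
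  \item $o(g)=4$ and $w(g)=\pi/2$,
  \item $o(g)=5$ and $w(g)=2\pi/5$.
  \end{enumerate}
\end{main}
The three cases occur in the binary tetrahedral, octahedral and icosahedral groups respectively.
The bound $4\pi/5$ cannot be increased, because the rotation group of the icosahedron is primitive on $\CC^3$ and has an element with eigenvalues $1$ and $e^{\pm2\pi i/5}$.

The classical result in this direction is due to Blichfeldt~\cite{blichfeldt} (see also \cite[Chapter~14]{isaacs}).
\begin{theorem}
  \label{theorem:blichfeldt}
  Let $g$ be an element of a finite primitive subgroup of $\GL(V)$, and let $\alpha\in\Spec g$.
  If every eigenvalue of $g$ makes an angle of at most $\pi/3$ with $\alpha$, then $g$ is scalar.
\end{theorem}
In particular, non-scalar elements have width greater than $\pi/3$.
Bounds of this kind are used by Larsen, Rowell and Wang~\cite{lrw} in the $N$-eigenvalue problem, and by Guralnick and Tiep~\cite{gt} in the study of elements of small age.

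The binary icosahedral group suggests that the true minimum of the width is $2\pi/5$.
We recall this as a conjecture of Geoffrey Robinson, although we have not been able to check its original wording.
We know of no earlier proof.
Our main theorem gives this bound, and also the optimal form of Theorem~\ref{theorem:blichfeldt}.
\begin{theorem}
  \label{theorem:seventytwo}
  Let $g$ be an element of a finite primitive subgroup of $\GL(V)$, and let $\alpha\in\Spec g$.
  If every eigenvalue of $g$ makes an angle less than $2\pi/5$ with $\alpha$, then $g$ is scalar.
  In particular, every non-scalar element has width at least $2\pi/5$.
\end{theorem}
\begin{proof}
  The hypothesis gives $w(g)<4\pi/5$.
  If $g$ were not scalar, it would have exactly two eigenvalues, at an angle of at least $2\pi/5$.
\end{proof}

A closely related problem is to control the number of distinct eigenvalues, rather than their position.
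For elements of prime power order this is the Hall--Higman problem, surveyed by Zalesski~\cite{zalesski}.
Primitive groups with an element having only two eigenvalues were studied by Wales~\cite{wales}.
The difficulty here is that $g$ may have any order, and the powers of $g$ need not have small width.

What does pass to the $p$-part of $g$ is a bound on the size of its Jordan blocks after reduction modulo $p$.
We use this bound to find a small subspace on which the eigenvalues of a power of $g$ are known, and then transfer those eigenvalues back to $g$.
The study of complex linear groups by reduction modulo $p$ is an old idea; see, for example, \cite{ft,robinson}.
We depend on the classification of finite simple groups only through the following case of a theorem of Guralnick, Tong-Viet and Tracey \cite[Theorem~3 and the paragraph preceding it]{gtt}.
As usual, $O_p(H)$ denotes the largest normal $p$-subgroup of $H$.
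\begin{theorem}
  \label{theorem:gtt}
  Let $p\geq5$ be a prime, and let $H$ be a finite group that is not $p$-solvable, with $O_p(H)=1$.
  Let $x\in H$ have order $p$, and suppose that $x\in O_p(H_1)$ for every proper subgroup $H_1$ containing $x$.
  Then $H$ is quasisimple, a Sylow $p$-subgroup $P$ containing $x$ is cyclic, and $N_H(P)$ is the only maximal subgroup containing $x$.
\end{theorem}

The proofs of Jordan's theorem by Bieberbach and Frobenius rest on the fact that, in a finite unitary group, elements close to the identity commute.
We obtain the optimal meaning of ``close'' for the operator norm.
\begin{theorem}
  In any finite subgroup $G$ of $\mathrm U(n)$, the elements of width less than $2\pi/5$ generate an abelian normal subgroup.
  In particular, so do the elements with $\|g-1\|<(\sqrt5-1)/2$.
  Neither strict inequality can be replaced by a weak one.
\end{theorem}
\begin{proof}
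  Write $\CC^n=V_1\oplus\dotsb\oplus V_r$ with non-zero summands permuted by $G$, and with $r$ as large as possible.
  Then the stabilizer of each $V_i$ acts primitively on $V_i$.
  An element of width less than $2\pi/5$ stabilizes each $V_i$ by Lemma~\ref{lemma:arcs} below, and acts on it as a scalar by Theorem~\ref{theorem:seventytwo}.
  So all such elements commute.
  The second assertion follows because $|e^{\pi i/5}-1|=(\sqrt5-1)/2$.
  Finally, the binary icosahedral group is generated by its elements with eigenvalues $e^{\pm\pi i/5}$.
\end{proof}

\section{Proof of the Main Theorem}
Let $\mu_m$ denote the group of $m$th roots of unity, and let $\omega=e^{2\pi i/3}$.
The \emph{degree} of an element on a module is the degree of its minimal polynomial.
By Clifford's theorem, a normal subgroup of a primitive group acts homogeneously.
Hence an abelian normal subgroup of a primitive group consists of scalars.

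We use Dickson's list of the finite subgroups of $\PGL_2(\overline{\FF}_p)$, and the fact that $\SL_2(p)$ is the universal covering group of $\PSL_2(p)$ for primes $p\geq5$ \cite[II.8 and V.25]{huppert}.
The facts that we need about representations of $\SL_2(p)$ can be found in~\cite{bonnafe}.

\begin{definition}[Narrow element]
  An element $g\in\GL(V)$ of finite order is \emph{narrow} if $w(g)<4\pi/5$.
\end{definition}
\begin{lemma}
  \label{lemma:arcs}
  Let $g\in\GL(V)$ be narrow.
  \begin{enumerate}
  \item The eigenvalues of $g$ in a given coset of $\mu_m$ lie among $\lceil2m/5\rceil$ consecutive points of that coset.
  \item If $g$ permutes the summands of a direct sum decomposition of $V$, then it stabilizes each of them.
    In particular, $g$ centralizes every finite abelian subgroup of $\GL(V)$ that it normalizes.
  \item If $g=g_1\otimes g_2$ with $g_1$ and $g_2$ of finite order, then $w(g)=w(g_1)+w(g_2)$.
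  \end{enumerate}
\end{lemma}
\begin{proof}
  An arc containing $k$ points of a coset of $\mu_m$ has length at least $2\pi(k-1)/m$.
  This proves (1).

  An orbit of length $\ell>1$ on the summands puts a coset of $\mu_\ell$ into $\Spec g$, and so forces $w(g)\geq\pi$.
  Applying this to the common eigenspaces of an abelian subgroup gives the rest of (2).

  In (3), both $w_1=w(g_1)$ and $w_2=w(g_2)$ are less than $\pi$.
  After a rotation, the arguments of the eigenvalues of $g$ lie in $[0,w_1+w_2]$ and include $0$, $w_1$ and $w_1+w_2$.
  The complement of $\Spec g$ in the circle has a component longer than $\pi$.
  This can only be the arc from $w_1+w_2$ to $2\pi$.
\end{proof}

We first treat elements that act non-trivially on the Fitting subgroup.
\begin{lemma}
  \label{lemma:fitting}
  Let $g$ be a narrow element of a finite primitive group $G\leq\GL(V)$.
  If $g$ does not centralize $R=O_p(G)$ for some prime $p$, then $o(g)\in\{3,4\}$.
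\end{lemma}
\begin{proof}
  Every characteristic abelian subgroup of $R$ consists of scalars.
  By a theorem of P.~Hall \cite[III.13.10]{huppert}, $R$ is the product of $Z(R)$ and an extraspecial group.
  So $\bar R=R/Z(R)$ is a symplectic space over $\FF_p$.

  Write $V=W\otimes U$, where $R$ acts irreducibly on $W$ and trivially on $U$.
  Each element of $G$ is a tensor product of operators on $W$ and $U$.
  The second factors, scaled in all possible ways to have determinant one, form a finite subgroup of $\GL(U)$.
  This subgroup is primitive because $G$ is.
  Write $g=h\otimes u$ accordingly.
  Then $h$ is narrow and non-scalar, and it normalizes $R\leq\GL(W)$.

  Let $\gamma$ be the map that $h$ induces on $\bar R$, let $k$ be its order, and let $C\subset\bar R$ be its fixed space.
  By Lemma~\ref{lemma:arcs}(2), $h$ centralizes the preimage of $C$ in $R$.
  In particular $k>1$.

  Representatives of $\bar R$ form a basis of $\End W$, and the conjugation operator $\Ad h$ permutes the lines that they span.
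  An orbit of $\gamma$ of length $\ell$ therefore puts a coset of $\mu_\ell$ into $\Spec\Ad h$.
  But the eigenvalues of $\Ad h$ are ratios of eigenvalues of $h$, so
  \begin{equation}
    \label{eq:adjoint}
    \text{no eigenvalue of $\Ad h$ has argument in $[4\pi/5,6\pi/5]$.}
  \end{equation}
  Hence $\ell\leq4$.
  Some vector of $\bar R$ has the minimal polynomial of $\gamma$ as its annihilator, and its orbit has length $k$.
  Thus $k\leq4$.

  An automorphism of $R$ that is trivial on $Z(R)$ and on $\bar R$ is inner.
  So $h^k$ is a scalar multiple of some $e\in R$.

  \subsubsection*{Case 1: $e$ is scalar}
  Then $o(h)=k$.
  Since $o(h)=2$ would give $w(h)=\pi$, we have $o(h)\in\{3,4\}$.

  \subsubsection*{Case 2: $e$ is not scalar}
  The image of $e$ is a non-zero vector of $C\cap C^\perp$.
  The fixed space of a semisimple isometry is non-degenerate, so $p$ divides $k$.
  Thus $(p,k)$ is $(2,2)$, $(2,4)$ or $(3,3)$.

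  After rescaling $h$, the group $R\langle h\rangle$ is a $p$-group, and so is monomial in some basis of $W$.
  By Lemma~\ref{lemma:arcs}(2), $h$ is diagonal in this basis.
  So $h$ lies in an abelian normal subgroup of $R\langle h\rangle$.
  Therefore $(\gamma-1)^2=0$, and $k=p$.

  Suppose $p=3$, and choose $r\in R$ with $ere^{-1}=\omega r$.
  The image of $r$ in $\bar R$ has an orbit of length three, and $(\Ad h)^3r=\omega r$.
  So every cube root of $\omega$ is an eigenvalue of $\Ad h$.
  One of these is $e^{8\pi i/9}$, contrary to \eqref{eq:adjoint}.
  Hence $p=2$, and $o(h)=4$.

  \medskip
  In both cases $w(h)\geq\pi/2$.
  Lemma~\ref{lemma:arcs}(3) gives $w(u)<3\pi/10$, so $u$ is scalar by Theorem~\ref{theorem:blichfeldt}.
  Thus $o(g)=o(h)$.
\end{proof}

The next two lemmas prepare for the primes $p\geq5$.
For these primes, put
\begin{displaymath}
  d=(p-1)/2.
\end{displaymath}
Let $\FF$ be an algebraic closure of $\FF_p$.
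The first lemma adapts the tensor product argument of Feit and Thompson \cite{ft,feit}.
\begin{lemma}
  \label{lemma:cyclic}
  Let $H$, $x$ and $p$ be as in Theorem~\ref{theorem:gtt}.
  Suppose that $x$ has degree $s$ on some irreducible $\FF H$-module $X$, where $2\leq s\leq d$.
  Then $H$ is isomorphic to $\SL_2(p)$ or $\PSL_2(p)$.
\end{lemma}
\begin{proof}
  Let $P=\langle u\rangle$ be a Sylow $p$-subgroup containing $x$, and write $M=N_H(P)=P\rtimes D$.
  No other conjugate of $M$ contains $x$.
  So $x$ fixes only one point of $H/M$, and distinct conjugates of $P$ intersect trivially.

  The degree of $x$ on $E=\End X$ is at most $2s-1<p-1$.
  Hence $1+x+\dotsb+x^{p-1}=(x-1)^{p-1}$ annihilates $E$.
  Let $f\in E$ be fixed by $M$, and consider its relative trace $\sum_{y\in H/M}y\cdot f$.
  Each orbit of $\langle x\rangle$ of length $p$ on $H/M$ contributes zero, so the trace is $f$.
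  Thus $f$ is fixed by $H$, and
  \begin{equation}
    \label{eq:brick}
    \End_{\FF M}X=\FF.
  \end{equation}

  By Maschke's theorem, $\rad\FF P$ has a generator $\eta$ that is an eigenvector for $D$.
  The eigenvalues lie in $\FF_p^\times$, so $\eta^{p-1}$ is central in $\FF M$.
  Being nilpotent, it annihilates $X$ by \eqref{eq:brick}.
  Since $\eta$ is a unit multiple of $u-1$, the element $u^p$ acts trivially on $X$.
  The kernel of $H$ on $X$ is central, and so has order prime to $p$.
  Hence $|P|=p$.

  Every indecomposable $\FF M$-module has the form $J_i\otimes X_0$, where $J_i=\FF P/(\rad\FF P)^i$ with $D$ acting by conjugation, and $X_0$ is an irreducible $\FF D$-module \cite[Sections~5 and~6]{alperin}.
  On such a module all Jordan blocks of $x$ have size $i$.
  By \eqref{eq:brick}, $X$ restricts to $M$ as $J_s\otimes X_0$ for some $X_0$.
  So $\End J_s$ is a direct summand of $E$ as an $\FF M$-module.
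  The Jordan blocks of $x$ on $\End J_s$ have sizes $1,3,\dotsc,2s-1$, each occurring once.
  Hence $\End J_s$ has, up to isomorphism, exactly one indecomposable summand $Y_0$ of dimension three, and $Y_0$ is self-dual.

  The Green correspondence for trivial intersections \cite[Section~10]{alperin} is a bijection between the non-projective indecomposable modules of $H$ and of $M$.
  It is given by restriction, up to projective summands.
  The restriction of $E$ to $M$ has no non-zero projective summand, because $(x-1)^{p-1}E=0$.
  So the indecomposable summands of $E$ remain indecomposable on $M$.
  It follows that $Y_0$ is the restriction of a self-dual $\FF H$-module $Y$ of dimension three, on which $x$ acts non-trivially.

  If $Y$ is irreducible, then $H$ maps non-trivially to $\mathrm{SO}_3(\FF)\cong\PGL_2(\FF)$.
  Otherwise, since $H$ is perfect, $Y$ has a composition factor of dimension two, and again $H$ maps non-trivially to $\PGL_2(\FF)$.
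  As $|P|=p$, Dickson's list gives $H/Z(H)\cong\PSL_2(p)$.
\end{proof}

The irreducible $\FF\SL_2(p)$-modules are the symmetric powers $\Sym^j$ of the natural module, for $0\leq j\leq p-1$.
They are defined over $\FF_p$, and an element of order $p$ has degree $j+1$ on $\Sym^j$.
The group $\SL_2(p)$ has two irreducible complex representations of dimension $d$, which we call its \emph{small Weil representations}.
Each of them reduces modulo $p$ to $\Sym^{d-1}$.
In each of them, an element of order $p$ has the $d$ eigenvalues $\zeta^{j^2}$, $1\leq j\leq d$, for some primitive $p$th root of unity $\zeta$.
\begin{lemma}
  \label{lemma:weil}
  Let $p\geq5$, and let $S$ be a finite perfect group such that $S/O_p(S)$ is $\SL_2(p)$ or $\PSL_2(p)$.
  Let $W$ be a non-trivial irreducible complex representation of $S$ whose composition factors modulo $p$ all have dimension at most $d$.
  Then $O_p(S)$ acts trivially on $W$, and $W$ is a small Weil representation.
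\end{lemma}
\begin{proof}
  Replacing $S$ by its image, we may assume that $W$ is faithful.
  Put $R=O_p(S)$.
  Let $t_0\in\SL_2(p)$ have order $p+1=2d+2$ and eigenvalues $\xi^{\pm1}$.
  Let $t\in S$ be an element of order prime to $p$ with the same image as $t_0$ in $S/R$.
  We identify $\xi$ with its Brauer lift.

  The eigenvalues of $t_0$ on $\Sym^j$ are $\xi^j,\xi^{j-2},\dotsc,\xi^{-j}$.
  So the eigenvalues of $t$ on $W$ are powers of $\xi$, and neither $\xi^d$ nor $\xi^{d+1}$ is among them.
  Therefore
  \begin{equation}
    \label{eq:nocoset}
    \text{$\Spec t$ contains no coset of $\mu_{d+1}$.}
  \end{equation}

  Suppose that $Z=R\cap Z(S)$ is not all of $R$.
  Choose a chief factor $B/Z$ of $S$ with $B\leq R$.
  If $S$ centralized $B/Z$, then, being perfect, it would centralize $B$ by the three subgroups lemma.
  So $B/Z$ is $\Sym^j$ over $\FF_p$, for some $j\geq1$.
  Hence $t$ has the eigenvalue $\xi^e$ on $B/Z$, where $e=1$ or $e=2$.
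  Its order $n=(p+1)/e$ does not divide $p-1$.
  So there is a $t$-invariant subgroup $B_1/Z$ of $B/Z$ that can be identified with $\FF_{p^2}$, with $t$ acting as multiplication by $\xi^e$.

  \subsubsection*{Case 1: $B_1$ is abelian}
  Then $B_1=Z\times[B_1,t]$.
  Some non-trivial character of $[B_1,t]$ occurs in $W$, and its orbit under $t$ has length $n$.
  So $\Spec t$ contains a coset of $\mu_n$, contrary to \eqref{eq:nocoset}.

  \subsubsection*{Case 2: $B_1$ is not abelian}
  We repeat a calculation of Hall and Higman~\cite{hh}.
  An irreducible $B_1\langle t\rangle$-submodule $W_0$ of $W$ has dimension $p$ and is irreducible under $B_1$.
  The element $t^n$ centralizes $B_1$, so it is scalar on $W_0$.
  Representatives of $B_1/Z$ form a basis of $\End W_0$.
  If $n$ does not divide $i$, then $\Ad t^i$ stabilizes only one of the lines that they span, namely that of the identity.
  So the trace of $t^i$ on $W_0$ has absolute value one.

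  Let $m_1,\dotsc,m_n$ be the multiplicities of the $n$ possible eigenvalues of $t$ on $W_0$.
  Then $\sum m_i=p$, and $\sum m_i^2=(p^2+n-1)/n=1+e(p-1)$.
  Hence
  \begin{displaymath}
    \sum(m_i-e)^2=1+e(p-1)-2ep+e(p+1)=1.
  \end{displaymath}
  If $e=2$, all $d+1$ possible eigenvalues occur.
  If $e=1$, at most one of the $2d+2$ possible eigenvalues is missing.
  Either conclusion contradicts \eqref{eq:nocoset}.

  \medskip
  So $R$ is central.
  Then $S$ is a perfect central extension of $\PSL_2(p)$, and $R=1$.
  The character table of $\SL_2(p)$ shows that an irreducible representation of dimension greater than $d$ contains all $d+1$ characters of $\langle t_0\rangle$ that agree with its central character on $-1$.
  By \eqref{eq:nocoset}, $W$ has dimension at most $d$, so it is a small Weil representation.
\end{proof}

We now come to the main step.
In the next two lemmas, $N$ is a finite subgroup of $\GL(V)$, and $g\in N$ is a narrow element such that the only scalar in $\langle g\rangle$ is $1$.
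We fix a prime $p$ dividing the order of $g$, and assume that $O_p(N)$ consists of scalars.
Write $g=g_pg'$, where $g_p$ is the $p$-part of $g$ and $g'$ is its $p'$-part.
Let $pq$ be the order of $g_p$, and put
\begin{displaymath}
  x=g_p^{\,q}.
\end{displaymath}
Then $x$ has order $p$ and is not scalar, so $x\notin O_p(N)$.

Let $K$ be the field of $|N|$th roots of unity, which splits every subgroup of $N$.
Let $V_K$ be an $N$-stable $K$-form of $V$.
Let $\OO$ be the localization of the ring of integers of $K$ at a prime above $p$, with maximal ideal $\pp$.
Choose an $N$-stable $\OO$-lattice $L$ in $V_K$, and put $\bar L=(L/\pp L)\otimes\FF$.
The kernel of $N$ on $\bar L$ is a normal $p$-subgroup, so it consists of scalars.
For a subspace $W$ of $V_K$, the lattice $L\cap W$ is a direct summand of $L$.
Its image therefore spans a subspace $\bar L_W$ of $\bar L$ of dimension $\dim W$.
\begin{lemma}
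  \label{lemma:transfer}
  Let $v\in L$ and $s\geq1$ satisfy $(x-1)^{s-1}v\notin\pp L$.
  Let $\Sigma$ be the set of eigenvalues of $x$ on $K\langle x\rangle v$.
  \begin{enumerate}
  \item We have $s\leq\lceil2p/5\rceil$.
  \item If $s\geq2$ and $|\Sigma|\leq s$, then $q=1$, $|\Sigma|=s$, and $\beta\Sigma\subset\Spec g$ for some root of unity $\beta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The order of $g'$ is a unit in $\OO$, so the projections onto the eigenspaces of $g'$ preserve $L$.
  Hence some eigenvalue $\beta$ of $g'$ has the property that the corresponding component $v_\beta$ of $v$ satisfies $(x-1)^{s-1}v_\beta\notin\pp L$.
  Let $T\subset\mu_{pq}$ be the set of eigenvalues of $g_p$ on $K\langle g_p\rangle v_\beta$.
  Then $\beta T\subset\Spec g$, and $\tau^q\in\Sigma$ for each $\tau\in T$.

  Modulo $\pp$, every $\tau\in T$ is congruent to $1$, and $x-1$ is congruent to $(g_p-1)^q$.
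  So the image of $v_\beta$ in $\bar L$ is annihilated by $(g_p-1)^{|T|}$, but not by $(g_p-1)^{(s-1)q}$.
  Together with Lemma~\ref{lemma:arcs}(1), this gives
  \begin{equation}
    \label{eq:count}
    (s-1)q<|T|\leq\lceil2pq/5\rceil.
  \end{equation}
  Thus $s-1<2p/5$, which proves (1).

  In (2), the prime $p$ is odd by (1).
  The set $T$ meets at most $s$ cosets of $\mu_q$, and $|T|>sq/2$ by \eqref{eq:count}.
  So one coset contains at least $(q+1)/2$ points of $T$.
  By Lemma~\ref{lemma:arcs}(1), $(q+1)/2\leq\lceil2q/5\rceil$, which forces $q\leq3$.

  Suppose $q=3$.
  Then $p=3$ and $s=2$, and \eqref{eq:count} shows that $T$ consists of four consecutive ninth roots of unity.
  Their cubes take three values, although $|\Sigma|\leq2$.
  Hence $q=1$.
  Now $T\subset\Sigma$ and $|T|\geq s$, so $T=\Sigma$ and $|\Sigma|=s$.
\end{proof}
\begin{lemma}
  \label{lemma:local}
  We have $p\in\{3,5\}$ and $q=1$.
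  If $p=3$, then $g$ has two eigenvalues with ratio $\omega$.
\end{lemma}
\begin{proof}
  Since $x$ is not scalar, it acts non-trivially on $\bar L$.
  By Lemma~\ref{lemma:transfer}(1), its degree on $\bar L$ is at most $\lceil2p/5\rceil$.
  This rules out $p=2$.

  \subsubsection*{Case 1: $p=3$}
  By the Baer--Suzuki theorem \cite[Theorem~3.8.2]{gorenstein}, $x$ has a conjugate $y$ in $N$ such that $H=\langle x,y\rangle$ is not a $3$-group.
  The operators $a=x-1$ and $b=y-1$ on $\bar L$ have square zero.
  So $c=ab+ba$ commutes with $H$.
  Let $\bar L_\lambda$ be the generalized eigenspace of $c$ for the eigenvalue $\lambda$.

  The composition factors of $\bar L_0$ are trivial, because $a$ and $b$ anticommute on them.
  In a composition factor of $\bar L_\lambda$ with $\lambda\neq0$, choose $v\neq0$ with $av=0$.
  Then $abv=\lambda v$, so $v$ and $bv$ form a basis.
  Thus the composition factors of $\bar L_\lambda$ are all isomorphic and have dimension two.
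  On each of them $H$ acts with determinant one, and $a$ has rank one.

  Since $H$ is not a $3$-group, some $\lambda\neq0$ occurs.
  Dickson's list then shows that $H$ has even order.
  Let $z\in H$ be an involution.
  The only involution in $\SL_2(\FF)$ is $-1$, so $z$ acts on each $\bar L_\lambda$ as a scalar $\pm1$, with sign $+1$ when $\lambda=0$.
  Hence $zxz^{-1}=\kappa x$ for a scalar $\kappa$ of $3$-power order.
  As $z^2=1$, we get $\kappa=1$.

  So the $(-1)$-eigenspace $W\neq0$ of $z$ in $V_K$ is $x$-invariant, and $\bar L_W$ is a sum of spaces $\bar L_\lambda$ with $\lambda\neq0$.
  The kernel of $x-1$ on $\bar L_W$ therefore has dimension at most $\frac12\dim W$.
  On the other hand, two of the three eigenspaces of $x$ in $W$ span a subspace $W'$ of dimension at least $\frac23\dim W$.
  So $x-1$ does not annihilate $\bar L_{W'}$, and there is a vector $v\in L\cap W'$ with $(x-1)v\notin\pp L$.
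  Lemma~\ref{lemma:transfer}(2), with $s=2$, gives both assertions.

  \subsubsection*{Case 2: $p\geq5$}
  Here $\lceil2p/5\rceil\leq d$, so $x$ has degree at most $d$ on $\bar L$.
  Choose a subgroup $H$ of $N$ that is minimal subject to $x\in H$ and $x\notin O_p(H)$.
  Put $\bar H=H/O_p(H)$.
  The elements of $H$ that act trivially on every $H$-composition factor of $\bar L$ form a normal $p$-subgroup.
  So $x$ acts non-trivially on some such factor $X$, which is a module for $\bar H$.

  Theorem~B of Hall and Higman~\cite{hh} says that, in a $p$-solvable linear group in characteristic $p$ with no non-trivial normal $p$-subgroup, an element of order $p$ has degree at least $p-1$.
  Applied to the image of $H$ in $\GL(X)$, it shows that $\bar H$ is not $p$-solvable.
  By the minimality of $H$, the group $\bar H$ and the image of $x$ satisfy the hypotheses of Theorem~\ref{theorem:gtt}.
  By Lemma~\ref{lemma:cyclic}, $\bar H$ is $\SL_2(p)$ or $\PSL_2(p)$.
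  It follows that every $H$-composition factor of $\bar L$ has dimension at most $d$.

  Let $S$ be the last term of the derived series of $H$.
  It maps onto $\bar H$ with kernel $O_p(S)$.
  Lemma~\ref{lemma:weil} applies to every non-trivial irreducible constituent of $V$ under $S$.
  Hence $O_p(S)=1$, and $H=S\times O_p(H)$.
  Write $x=x_0r$ accordingly, so that $x_0\in S$ has order $p$.

  Let $W\subset V_K$ be an irreducible $S\times\langle r\rangle$-submodule on which $S$ acts non-trivially.
  Then $W$ is a small Weil representation of $S$, and $r$ acts on it as a scalar $\rho\in\mu_p$.
  So $x$ has degree $d$ on $\bar L_W$, and its eigenvalues on $W$ are the $d$ numbers $\rho\zeta^{j^2}$.
  Choose $v\in L\cap W$ with $(x-1)^{d-1}v\notin\pp L$.
  Lemma~\ref{lemma:transfer}(2), with $s=d$, shows that $q=1$ and that $\Spec g$ contains a rotation of the set $\{\zeta^{j^2}\mid1\leq j\leq d\}$.

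  By Lemma~\ref{lemma:arcs}(1), this set consists of $d$ consecutive $p$th roots of unity.
  In other words, some coset $I$ of the group of squares in $\FF_p^\times$ is an interval of $d$ consecutive residues.
  The non-zero differences that occur most often in such an interval are $1$ and $-1$.
  So a multiplier that preserves $I$ must be $\pm1$.
  Since all $d$ squares preserve $I$, we get $d\leq2$ and $p=5$.
\end{proof}

Lemma~\ref{lemma:local} leaves open the possibility that $g$ has order $15$.
We exclude it by enlarging the group.
The use of an element of order six below is a standard application of Theorem~\ref{theorem:blichfeldt}.
\begin{lemma}
  \label{lemma:fifteen}
  Let $g$ be a narrow element of a finite primitive group $G\leq\GL(V)$, with $g^{15}=1$ and $o(g)=15$.
  Then no two eigenvalues of $g$ have ratio $\omega$.
\end{lemma}
\begin{proof}
  Suppose otherwise, and let $\zeta=e^{2\pi i/15}$.
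  Adjoin $\zeta$ to $G$, and multiply $g$ by a power of $\zeta$.
  By Lemma~\ref{lemma:arcs}(1), we may then assume that
  \begin{displaymath}
    \Spec g=\{\zeta^j\mid j\in I\},\qquad\{0,5\}\subset I\subset\{0,1,\dotsc,5\}.
  \end{displaymath}
  Since $o(g)\neq3$, the set $I$ has a third element $k$.
  Replacing $g$ by $\zeta^5g^{-1}$ if necessary, we may assume that $k\in\{1,3,4\}$.

  Realize $G$ by matrices over a cyclotomic field $K$ containing $\zeta$, and let $\Lambda$ be the span of $G$ over the ring of integers of $K$.
  Fix a $G$-invariant inner product on $V$.
  The adjoint of $\sum a_yy\in\Lambda$ is $\sum\bar a_yy^{-1}$, so the unitary elements of $\Lambda$ form a group $\Gamma$.
  Each automorphism $\sigma$ of $K$ commutes with complex conjugation.
  Hence $\sigma(\Gamma)$ is unitary for any $\sigma(G)$-invariant inner product.
  The matrix entries of elements of $\Gamma$ thus have bounded denominators and bounded conjugates.
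  So $\Gamma$ is finite.
  It is primitive because it contains $G$.

  For $A\subset I$, let $e_A$ be the orthogonal projection onto the sum of the eigenspaces of $g$ indexed by $A$.
  B\'ezout's identity for the resultant gives
  \begin{displaymath}
    e_A\prod_{i\in A,\ j\in I\setminus A}(\zeta^i-\zeta^j)\in\Lambda.
  \end{displaymath}
  The factor $\zeta^i-\zeta^j$ is a unit when $|i-j|\in\{1,2,4\}$.
  It is a unit multiple of $\zeta^3-1$ when $|i-j|=3$, and of $\omega-1$ when $|i-j|=5$.
  For $A=\{k\}$, at most one factor is not a unit, and it is of the first kind.
  For $A=B:=I\cap\{2,5\}$, exactly one factor is not a unit, and it is of the second kind.
  Therefore $\Gamma$ contains
  \begin{displaymath}
    s=1+(\zeta^3-1)e_{\{k\}}\qquad\text{and}\qquad t=1+(\omega-1)e_B.
  \end{displaymath}
  Each of these has exactly two eigenvalues.

  Let $y$ be $s$ or $t$.
  We claim that if $y$ fails to commute with some conjugate $s'$ of $s$ in $\Gamma$, then its two eigenspaces have the same dimension.
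  The group $H=\langle s',y\rangle$ is generated by two elements of degree two, so its irreducible constituents on $V$ have dimension at most two.
  At least one has dimension two, and on each such constituent $y$ has both of its eigenvalues.
  It is therefore enough to show that no constituent has dimension one.

  On a constituent of dimension two, the image of $H$ in $\PGL_2(\CC)$ is not cyclic, and is generated by an element of order five and an element of odd order.
  So this image is $A_5$, and the derived group $H'$ acts as $\SL_2(5)$.
  On a constituent of dimension one, $H'$ acts trivially.
  Hence $H'/Z(H')$ is a subdirect product of copies of $A_5$, and so is a direct product of such copies.
  The derived group $J$ of the preimage of one factor is a quasisimple normal subgroup of $H'$.
  On each constituent it acts either trivially or as $\SL_2(5)$, so $J\cong\SL_2(5)$.
  If some constituent had dimension one, an element of order six in $J$ would have exactly the eigenvalues $1$ and $e^{\pm\pi i/3}$.
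  This contradicts Theorem~\ref{theorem:blichfeldt}, and proves the claim.

  The normal closure $\Delta$ of $s$ in $\Gamma$ is not abelian, because $s$ is not scalar.
  The claim with $y=s$ shows that $e_{\{k\}}$ has rank $\frac12\dim V$.
  The fixed space of $t$ contains the image of $e_{\{0,k\}}$, so its dimension exceeds $\frac12\dim V$.
  The claim with $y=t$ now shows that $t$ centralizes $\Delta$.
  So the image of $e_B$ is a non-zero $\Delta$-submodule, and $s$ acts trivially on it.
  Since $\Delta$ acts homogeneously on $V$, we get $s=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  Let $G$ be the primitive group, and let $m=o(g)$.
  After adjoining a root of unity to $G$ and multiplying $g$ by it, we may assume that $g^m=1$.
  Then the only scalar in $\langle g\rangle$ is $1$.
  Let $F$ be the Fitting subgroup of $G$.

  \subsubsection*{Case 1: $g$ does not centralize $F$}
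  By Lemma~\ref{lemma:fitting}, $m$ is $3$ or $4$.

  \subsubsection*{Case 2: $g$ centralizes $F$}
  Put $N=C_G(F)$, a normal subgroup of $G$ containing $g$.
  For each prime $p$ we have $O_p(N)\leq F\cap N=Z(F)$, and $Z(F)$ consists of scalars.
  So Lemma~\ref{lemma:local} applies to every prime dividing $m$.
  It shows that $m$ divides $15$, and that $g$ has two eigenvalues with ratio $\omega$ if $3$ divides $m$.
  By Lemma~\ref{lemma:fifteen}, $m$ is $3$ or $5$.

  \medskip
  In both cases $m\in\{3,4,5\}$, so $\lceil2m/5\rceil=2$.
  By Lemma~\ref{lemma:arcs}(1), $\Spec g$ consists of two adjacent points of $\mu_m$.
  Hence $w(g)=2\pi/m$.
\end{proof}

\end{document}
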